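\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\begin{center}\large\bf
The Leibniz rule for the Neumann Laplacian\\ and the shape of the domain
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip5mm
\begin{center}
\begin{minipage}{125mm}
\footnotesize
{\sc Abstract.}
We ask on which domains the fractional Leibniz rule holds in the Sobolev spaces $H^s_p$ of the Neumann Laplacian. Above the order $3+1/p$ it forces the domain to be convex with flat faces, up to a removable set. Nothing is assumed about the boundary if $s\ge4$, and only a bound on its Hausdorff dimension if $s<4$. The rule holds for all $s$ exactly on the chambers of discrete reflection groups. In the plane we list all domains on which it holds for a given $s\ge4$. It holds on every convex domain for $s<2+2/p$, and this number is sharp.
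\end{minipage}
\end{center}

\section{Introduction}

The subject of this paper is the inequality
\begin{equation}\label{L}
\|fg\|_{H^s_p(A)}\le C\big(\|f\|_{H^s_{p_1}(A)}\|g\|_{L^{p_2}}+\|f\|_{L^{p_3}}\|g\|_{H^s_{p_4}(A)}\big)
\end{equation}
for the Neumann Laplacian $A$ on a domain, that is, a connected open set $\Omega\subset\R^n$, $n\ge2$. Throughout, $s>0$ and
\[
1<p,p_1,p_4<\infty,\qquad 1<p_2,p_3\le\infty,\qquad
\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4}.
\]

On $\R^n$ this is the inequality of Kato and Ponce \cite{KP}, valid for all $s$. Iwabuchi \cite{I} proved by reflection that it holds for all $s$ on the half space too, while its Dirichlet version needs $s<2+1/p$. He treated the half space as a model for other domains, and gave a reason to expect no restriction on $s$ in the Neumann case. Results in more general geometries concern low orders. Taniguchi \cite{Ta}, following \cite{IMT}, obtained the Besov version for $s<2$ on Lipschitz domains with a gradient bound for the heat semigroup. Coulhon, Russ and Tardivel-Nachef \cite{CRT} treated orders below one on manifolds of nonnegative Ricci curvature. See \cite{BCF,BF} for weaker hypotheses and \cite{CR} for counterexamples on fractals.

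We show that the half space is exceptional: at high order, \eqref{L} is a rigid condition on the shape of $\Omega$.

\vskip3mm\noindent
{\bf Definition (Sobolev spaces).} {\it
$A$ is the self-adjoint operator of the form $\int_\Omega|\nabla u|^2$ on $H^1(\Omega)$, and also its realization in $L^p(\Omega)$. The space $H^s_p(A)$ is the domain of $(1+A)^{s/2}$ in $L^p$, with norm $\|(1+A)^{s/2}f\|_{L^p}$. The homogeneous version of \eqref{L} is the inequality for the same functions with $A^{s/2}$ in place of $(1+A)^{s/2}$.}

\vskip3mm
The homogeneous version implies \eqref{L}, so our necessary conditions apply to both.

\vskip3mm\noindent
{\bf Definition (Equivalent domains).} {\it
$\Omega$ is equivalent to a domain $\Omega^*\supset\Omega$ if $|\Omega^*\setminus\Omega|=0$ and $H^1(\Omega)=H^1(\Omega^*)$.}

\vskip3mm
Equivalent domains, such as a ball and a punctured ball, have the same operator $A$.

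\vskip3mm\noindent
{\bf Definition (Facets and angles).} {\it
Let $\Omega$ be convex. A boundary point is regular if it has only one supporting hyperplane. A facet is an $(n-1)$-dimensional intersection of $\partial\Omega$ with a supporting hyperplane. A number $\omega\in(0,\pi)$ is a dihedral angle of $\Omega$ if the tangent cone at some boundary point is the product of $\R^{n-2}$ and a plane sector of opening $\omega$. It is admissible if
\[
\frac\pi\omega\in\mathbb N\qquad\text{or}\qquad s<\frac{2\pi}\omega+\frac2p .
\]
A convex polyhedron (polygon, if $n=2$) is an intersection of finitely many open half spaces. It may be unbounded or equal to $\R^n$.}

\vskip3mm
Our main result reads as follows.

\begin{thm}\label{main}
Suppose that \eqref{L} holds on a domain $\Omega$ for one choice of exponents with $s>3+1/p$. If $s<4$, suppose also that $\partial\Omega$ has Hausdorff dimension at most $n-1$. Then $\Omega$ is equivalent to a convex domain $\Omega^*$ with the following properties.
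\begin{enumerate}
\item[(i)] Every regular boundary point is in the relative interior of a facet. Thus $\partial\Omega^*$ is flat outside a closed set of dimension at most $n-2$.
\item[(ii)] Every dihedral angle is admissible.
\item[(iii)] If $n=2$, then $\Omega^*$ is a convex polygon. If $s\ge4+2/p$, then $\Omega^*$ is a convex polyhedron with at most $2n$ facets and no obtuse dihedral angle.
\end{enumerate}
\end{thm}

In particular, the rule holds in all orders only on domains where the reflection argument applies.

\begin{cor}\label{cox}
For a domain $\Omega$ the following are equivalent.
\begin{enumerate}
\item[(a)] \eqref{L} holds for arbitrarily large $s$, each time for some exponents.
\item[(b)] \eqref{L} and its homogeneous version hold for all $s$ and all exponents.
\item[(c)] $\Omega$ is equivalent to a chamber of a discrete, possibly trivial, group generated by reflections of $\R^n$.
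\end{enumerate}
\end{cor}

We also find the range of $s$ for three classes of domains.

\begin{thm}\label{range}
{\rm(i) (Convex domains)} If $\Omega$ is convex and $s<2+2/p$, then \eqref{L} and its homogeneous version hold, with a constant depending only on $n$, $s$ and the exponents. The same is true for the Laplacian of a complete $n$-manifold of nonnegative Ricci curvature. For each $s>2+2/p$, \eqref{L} fails on some bounded convex domain in $\R^n$.

\noindent{\rm(ii) (Smooth domains)} On a bounded $C^\infty$ domain, \eqref{L} holds if and only if $s<3+1/p$.

\noindent{\rm(iii) (Polygons)} On a convex polygon, \eqref{L} holds if and only if all angles are admissible.
\end{thm}

Theorems \ref{main} and \ref{range} together give the full list in the plane.

\begin{cor}
Let $n=2$ and $s\ge4$. Then \eqref{L} holds on a domain if and only if the domain is equivalent to a convex polygon with admissible angles. For domains whose boundary has Hausdorff dimension at most one, this is true for all $s>3+1/p$.
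\end{cor}

\noindent{\bf Remark.}
On the regular $N$-gon, $N\ge5$, the range is $s<2N/(N-2)+2/p$. Theorem \ref{range} shows that neither $3+1/p$ nor $4+2/p$ can be lowered in Theorem \ref{main}. We do not know whether the dimension hypothesis for $s<4$ can be dropped. We do not treat $s=3+1/p$ on rough domains, or $s=2+2/p$ in Theorem \ref{range}\,(i). For $n\ge3$ and a fixed $s$, we do not claim that the conditions in Theorem \ref{main} are sufficient.

\bigskip
We comment on the proofs and their sources. If the boundary is smooth and $u$ satisfies the Neumann condition, then
\begin{equation}\label{II}
\partial_\nu|\nabla u|^2=-2\,\mathrm{II}(\nabla u,\nabla u),
\end{equation}
where $\mathrm{II}$ is the second fundamental form. So $A(u^2)$ violates the boundary condition where the boundary is curved. Theorem \ref{range}\,(ii) is little more than this identity combined with Seeley's theorem \cite{Se}. In Theorem \ref{main} neither side of \eqref{II} is defined, and we proceed in two stages.

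First, \eqref{L} yields Bochner's formula with no boundary term. This gives the gradient estimate of Bakry and Ledoux \cite{BL}, from which we deduce convexity. That lower curvature bounds imply convexity is known for smooth boundaries \cite{W}, and by work of Han \cite{Han} for Lipschitz boundaries that are $C^2$ outside a negligible set. Our argument for arbitrary boundaries borrows the space--time reading of the estimate from Kuwada \cite{Ku}, the excess estimate from Abresch and Gromoll \cite{AG}, and the idea of H\"older continuity along geodesics from Colding and Naber \cite{CN}.

Second, we show that where the normal of a convex domain oscillates by a small amount $\beta$, the inequality \eqref{L} improves the oscillation to $C\beta^{3/2}$ on a smaller ball. Iteration makes the boundary flat.

The positive results use semigroup paraproducts as in \cite{BCF}, and Hedberg's pointwise interpolation \cite{He}. The exponent $2+2/p$ reflects Savar\'e's observation \cite{Sa} that $\Delta|\nabla u|^2$ is a measure under a lower curvature bound. The chambers in Corollary \ref{cox} also appear in a theorem of Rowlett et al.\ \cite{Ro}, which singles them out among polytopes by analyticity of the first Dirichlet eigenfunction.

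\vskip3mm
Section 2 establishes Bochner's formula. Theorem \ref{main} is proved in Section 3. Section 4 contains the positive parts of Theorem \ref{range} and the proof of Corollary \ref{cox}. Section 5 contains the counterexamples, and relies only on Section 2.

\vskip3mm\noindent
{\bf Notations.}
Functions are real valued. We write $\|\cdot\|_\ell$ for the norm of $L^\ell(\Omega)$, $q=p/(p-1)$ and $P_t=e^{-tA}$. The domain of $A$ in $L^2$ is $D(A)$, and its domain in $L^1$ is $D_1(A)$. Euclidean balls are $B(x,r)$. The inner distance $d(x,y)$ is the infimum of the lengths of curves in $\Omega$ from $x$ to $y$, and $B_d(x,r)=\{y\in\Omega: d(x,y)<r\}$. We write $x=(x',x_n)$, and $\nu$ is the outer unit normal.

\section{Preliminary}

We recall some facts valid on every domain. The semigroup $P_t$ is contractive on each $L^\ell$, has a smooth positive symmetric kernel $K_t$, and satisfies $P_t1=1$. With constants independent of $\Omega$ we have $\|f\|_{H^s_\ell(A)}\simeq\|f\|_\ell+\|A^{s/2}f\|_\ell$, the moment inequality $\|A^{\theta N}f\|_\ell\le C\|f\|_\ell^{1-\theta}\|A^Nf\|_\ell^\theta$, and
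\begin{equation}\label{frac}
\|A^{a/2}f\|_\ell\le C\int_0^\infty t^{-a/2}\|f-P_tf\|_\ell\,\frac{dt}t,\qquad 0<a<2 .
\end{equation}
If $u,v\in D(A)\cap L^\infty$, then $uv\in D_1(A)$ and
\begin{equation}\label{prod}
A(uv)=vAu+uAv-2\nabla u\cdot\nabla v .
\end{equation}

\begin{lem}\label{N}
Let $N_t(f)=\iint|f(x)-f(y)|K_t(x,y)\,dx\,dy$. Then
\begin{gather*}
\|f-P_tf\|_\ell^\ell\le(2\|f\|_\infty)^{\ell-1}N_t(f),\qquad
N_t(fg)\le\|f\|_\infty N_t(g)+\|g\|_\infty N_t(f),\\
N_t(f)\le2\min\big\{\|f\|_1,\ t^{1/2}|\{f\ne0\}|^{1/2}\|\nabla f\|_2\big\}\quad\text{for }f\in H^1(\Omega).
\end{gather*}
\end{lem}

\begin{proof}
Only the last bound needs comment. The integrand is supported on a set of $K_t\,dx\,dy$-measure at most $2|\{f\neq0\}|$. Apply the Schwarz inequality and
$\iint|f(x)-f(y)|^2K_t=2\langle f-P_tf,f\rangle\le2t\|\nabla f\|_2^2$.
\end{proof}

\begin{lem}\label{cut}
Suppose that $\partial\Omega$ has Hausdorff dimension at most $n-1$. Let $0<a<1/q$, $0\le\psi\in C_c^\infty(\Omega)$ and $\phi=(1+A)^{-1}\psi$. There are $\phi_j\in C_c^\infty(\Omega)$ with $0\le\phi_j\le\phi$ that converge to $\phi$ pointwise and in $H^a_q(A)$.
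\end{lem}

\begin{proof}
Testing the equation for $\phi$ with $e^{\min(|x|,R)}\phi$ and letting $R\to\infty$ gives $\int e^{|x|}(\phi^2+|\nabla\phi|^2)<\infty$. Let $\zeta_j=\zeta(\cdot/j)$, where $\zeta\in C_c^\infty(\R^n;[0,1])$ equals $1$ near $0$. Use a partition of unity subordinate to the shells $\{i-1<|x|<i+1\}$ and apply Lemma \ref{N} to each piece. This gives $N_t(\phi)+N_t(\phi\zeta_j)\le Ct^{1/2}$.

Fix $b\in(aq,1)$. Cover $\partial\Omega\cap\operatorname{supp}\zeta_j$ by finitely many balls $B(z_i,r_i)$ with $z_i\in\partial\Omega$ and $\sum r_i^{n-b}<1/j$. Take $\eta_i\in C_c^\infty(B(z_i,2r_i);[0,1])$ equal to $1$ on $B(z_i,r_i)$ with $|\nabla\eta_i|\le C/r_i$. Then
\[
N_t(\eta_i)\le Cr_i^n\min(1,t^{1/2}/r_i)\le Cr_i^{n-b}t^{b/2}.
\]
The functions $\phi_j=\phi\zeta_j\prod_i(1-\eta_i)$ converge to $\phi$ pointwise and in $L^q$, and $N_t(\phi-\phi_j)\le Ct^{b/2}$ for $t\le1$. Since $b/q>a$, Lemma \ref{N} and dominated convergence in \eqref{frac} finish the proof.
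\end{proof}

Fix an integer $k\ge s/2+2$ and put
\[
X=(1+A)^{-k}(L^1\cap L^\infty),\qquad\|u\|_X=\|(1+A)^ku\|_{L^1\cap L^\infty}.
\]
This space is invariant under $P_t$, dense in $D(A)$, and contained in $C^4(\Omega)$.

\begin{lem}\label{scale}
Assume \eqref{L} on $\Omega$. On every domain $R(\Omega-z)$ with $R\ge1$ we have, with $C$ independent of $R$ and $z$,
\[
\|u^2\|_{H^s_p(A)}\le C\|u\|_X^2,\qquad\text{and if }s>2,\quad\big\||\nabla u|^2\big\|_{H^{s-2}_p(A)}\le C\|u\|_X^2 .
\]
\end{lem}

\begin{proof}
Write \eqref{L} with the norms $\|f\|_\ell+\|A^{s/2}f\|_\ell$. After dilation the lower order terms on the right gain a factor $R^{-s}\le1$, and $\|fg\|_p$ is controlled by H\"older's inequality. So \eqref{L} holds uniformly on these domains. Apply it to the pairs $(u,u)$ and $(u,Au)$, and use $|\nabla u|^2=uAu-\frac12A(u^2)$.
\end{proof}

\begin{lem}\label{boch}
Under the hypotheses of Theorem \ref{main}, every $u\in X$ satisfies $|\nabla u|^2\in D_1(A)$ and
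\begin{equation}\label{B}
A|\nabla u|^2=2\nabla u\cdot\nabla Au-2|\nabla^2u|^2,\qquad\|\nabla^2u\|_2=\|Au\|_2 .
\end{equation}
Moreover,
\begin{gather}
\label{BL}|\nabla P_tf|^2+\frac{2t}n|\partial_tP_tf|^2\le P_t|\nabla f|^2\qquad(f\in H^1(\Omega)),\\
\label{RP}2t|\nabla P_tf|^2\le P_t(f^2)\qquad(f\in L^2).
\end{gather}
\end{lem}

\begin{proof}
Let $w=|\nabla u|^2$. In $\Omega$ we have $-\Delta w=h_1-h_2$, where $h_1=2\nabla u\cdot\nabla Au\in L^1$ and $h_2=2|\nabla^2u|^2\ge0$. We claim that for $0\le\psi\in C_c^\infty(\Omega)$ and $\phi=(1+A)^{-1}\psi$,
\begin{equation}\label{weak}
\int w\psi=\int(w+h_1)\phi-\int h_2\phi .
\end{equation}
If $s\ge4$, this holds because $w\in H^2_p(A)$. Otherwise let $a=4-s<1/q$, so that $w\in H^{2-a}_p(A)$. For the functions of Lemma \ref{cut},
\[
\big\langle(1+A)^{1-a/2}w,(1+A)^{a/2}\phi_j\big\rangle=\int(w+h_1-h_2)\phi_j .
\]
The left side tends to $\int w\psi$. Also $\int h_2\phi_j\to\int h_2\phi$, by Fatou's lemma and $\phi_j\le\phi$. This proves \eqref{weak}.

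Letting $\psi\uparrow1$, so that $\phi\uparrow1$, we get $\int h_2=\int h_1<\infty$. Now \eqref{weak} says that $w=(1+A)^{-1}(w+h_1-h_2)$ in $L^1$, and \eqref{B} follows.

For $f\in X$, differentiation in $L^1$, \eqref{B} and Jensen's inequality give
\[
\frac d{d\tau}P_\tau|\nabla P_{t-\tau}f|^2=2P_\tau|\nabla^2P_{t-\tau}f|^2\ge\frac2nP_\tau|AP_{t-\tau}f|^2\ge\frac2n|AP_tf|^2 .
\]
Integration over $(0,t)$ yields \eqref{BL}. By \eqref{prod} and \eqref{BL},
\[
P_t(f^2)-(P_tf)^2=2\int_0^tP_\tau|\nabla P_{t-\tau}f|^2d\tau\ge2t|\nabla P_tf|^2 .
\]
Both inequalities extend by density.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{prop}\label{convex}
A domain on which \eqref{BL} and \eqref{RP} hold is equivalent to a convex domain.
\end{prop}

\begin{proof}
We use the variable $y=\sqrt{2nt}$, in which the left side of \eqref{BL} is $|\nabla_{x,y}P_tf|^2$. Let $\widehat\Omega$ be the completion of $(\Omega,d)$, and let $\iota:\widehat\Omega\to\overline\Omega$ be the $1$-Lipschitz extension of the identity. For $a\in\widehat\Omega$ put
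\[
\Theta(a,r)=|B_d(a,r)|/|B(0,r)| .
\]

Step 1. {\it $\Theta(a,r)$ is nonincreasing in $r$.}
Let $a\in\Omega$, $\rho=\min(d(a,\cdot),R)$ and $v=P_t\rho^2$. By interior parabolic regularity, $v$ is continuous up to $t=0$. Applying \eqref{BL} to $\rho^2-R^2$ gives $|\nabla_{x,y}v|^2\le4v$, that is, $|\nabla_{x,y}\sqrt v|\le1$. Integrating along curves from $(a,0)$ to $(x,y)$, we get $v\le d(a,x)^2+2nt$. Since also $v\le R^2$, we have $P_t\rho^2\le\rho^2+2nt$. Hence
\[
-\int\nabla\rho^2\cdot\nabla\phi\le2n\int\phi\qquad\text{for }0\le\phi\in H^1\cap L^1 .
\]
Take $\phi=\eta(d(a,\cdot)/r)$, with $\eta\ge0$ smooth and compactly supported, and take $R$ large. As $|\nabla d(a,\cdot)|=1$ a.e., the inequality says that $r^{-n}\int\eta(d(a,\cdot)/r)$ is nonincreasing in $r$. This extends to $a\in\widehat\Omega$ by continuity, and we let $\eta\uparrow1_{[0,1)}$. We also record that
\begin{equation}\label{mom}
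\int d(a,z)^2K_t(x,z)\,dz\le d(a,x)^2+2nt\qquad(a\in\widehat\Omega,\ x\in\Omega).
\end{equation}

Step 2. {\it After passing to an equivalent domain,}
\begin{equation}\label{half}
\Theta(a,r)\le\tfrac12\quad\text{for all $r>0$, whenever }\iota a\in\partial\Omega .
\end{equation}
Let $\Omega^*\supset\Omega$ be the union of all Euclidean balls $B$ such that $|B\setminus\Omega|=0$ and $d(x,z)\le C_B|x-z|$ on $B\cap\Omega$. A function with bounded gradient on $\Omega$ extends to a locally Lipschitz function on $\Omega^*$ with the same gradient bound. By \eqref{RP} such functions are dense in $H^1(\Omega)$, so $\Omega$ is equivalent to $\Omega^*$. Extending $d(x,\cdot)$ shows that both domains have the same inner distance, hence the same $\widehat\Omega$ and $\Theta$. By Step 1 it remains to show that $\Theta(a,0+)>1/2$ implies $\iota a\in\Omega^*$.

For such $a$, inclusion of balls and Step 1 give $\varepsilon,r_0>0$ such that $\Theta(b,r)\ge\frac12+\varepsilon$ for $r\le r_0$ and $b\in E:=\{b\in\widehat\Omega:d(a,b)\le r_0\}$. Let $b,b'\in E$ and $r=d(b,b')/2$. The balls $B_d(b,r)$ and $B_d(b',r)$ are disjoint subsets of $B(\iota b,r+|\iota b-\iota b'|)$. Therefore
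\[
(1+2\varepsilon)r^n\le(r+|\iota b-\iota b'|)^n .
\]
So $\iota$ is bi-Lipschitz on $E$, and $\iota E$ is closed.

Suppose that $x\notin\iota E$ is very close to $\iota a$, and let $\iota b$ be a nearest point of $\iota E$. Then $b$ is interior to $E$. Small balls $B_d(b,r)$ therefore avoid $B(x,|x-\iota b|)$, and $\Theta(b,0+)\le1/2$, which is false. Thus the image of the interior of $E$ contains a ball $B$ about $\iota a$. The set $E\cap\Omega$ has lower density at least $1/2$ at every point of $B$, so it has full measure in $B$. Being closed in $\Omega$, it contains $B\cap\Omega$. Hence $B\subset\Omega^*$. From now on we replace $\Omega$ by $\Omega^*$.

Step 3. {\it A segment touching the boundary.}
Suppose that $\Omega$ is not convex, and let $\delta=\operatorname{dist}(\cdot,\partial\Omega)$. There is a segment $J\subset\Omega$ such that $\delta_0=\min_J\delta$ is smaller than the value of $\delta$ at both ends. Indeed, otherwise $\{(x,z):[x,z]\subset\Omega\}$ would be open and closed in $\Omega\times\Omega$.

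The convex set $U=\{\operatorname{dist}(\cdot,J)<\delta_0\}$ lies in $\Omega$, so $\overline U$ embeds isometrically in $\widehat\Omega$. At a minimum point of $\delta$ on $J$, the direction to a nearest boundary point is orthogonal to $J$. Call it $-e_n$. The segment $I=J-\delta_0e_n\subset\overline U$ meets $\partial\Omega$ and has both ends in $\Omega$. Put the origin at its first point on $\partial\Omega$. For some $L>0$ we may then assume that
\[
[-2L,2L]e_1\subset I,\qquad[-2L,0)e_1\subset\Omega,\qquad B(\delta_0e_n,\delta_0)\subset U\subset\{x_n>0\}.
\]
We regard $0\in\overline U$ as a point of $\widehat\Omega$. Since $B_d(0,r)\supset U\cap B(0,r)$, \eqref{half} gives
\begin{equation}\label{lower}
|B_d(0,r)\cap\{x_n\le0\}|=o(r^n)\qquad(r\to0).
\end{equation}

Define $Y(x,y)=\int zK_t(x,z)\,dz\in\R^n$ and $Y(x,0)=x$. For a unit vector $e$, apply \eqref{BL} to $1$-Lipschitz truncations of $e\cdot x$ with bounded support, and pass to the limit by \eqref{mom}. It follows that $Y$ is $1$-Lipschitz along curves in $\Omega\times[0,\infty)$. In particular it extends to a $1$-Lipschitz map on $\overline U\times[0,\infty)$. We estimate $Y_n(0,y)$ in two incompatible ways.

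Step 4. {\it $Y_n(0,y)=o(y)$ as $y\to0$.}
Let $|\xi|\le L$. Comparison with $Y(\mp2Le_1,0)=\mp2Le_1$ gives
\[
2L\pm Y_1(\xi e_1,y)\le\sqrt{(2L\pm\xi)^2+y^2},
\]
so $|Y_1(\xi e_1,y)-\xi|\le y^2/(2L)$. Since $|Y(\xi e_1,y)-Y(0,y)|\le|\xi|$, we obtain
\[
|Y_n(\xi e_1,y)-Y_n(0,y)|^2\le\xi^2-(|\xi|-y^2/L)_+^2\le2|\xi|y^2/L .
\]
For $\xi<0$ the point $\xi e_1$ lies in $\Omega$. Near it, $Y-x$ solves the heat equation with zero initial value, so $Y_n(\xi e_1,y)=O(t)=O(y^2)$. Thus $\limsup_{y\to0}|Y_n(0,y)|/y\le(2|\xi|/L)^{1/2}$, and we let $\xi\uparrow0$.

Step 5. {\it $Y_n(0,y)\ge cy$ for small $y$.}
Let $\mu_t=K_t(te_n,z)\,dz$, let $G\subset\Omega$ have finite measure, and let $0<\varepsilon<1$. By \eqref{RP}, $|\nabla\sqrt{P_t1_G}|\le t^{-1/2}$. For small $t$, the ball of radius $\varepsilon\sqrt t$ about $\varepsilon\sqrt t\,e_n$ lies in $U$. The interior $L^1$--$L^\infty$ estimate for the heat equation bounds $P_t1_G$ at its center by $C(\varepsilon\sqrt t)^{-n}|G|$. Hence, for $t$ small in terms of $\varepsilon$,
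\[
\mu_t(G)^{1/2}\le\varepsilon+C\big(\varepsilon^{-n}t^{-n/2}|G|\big)^{1/2}.
\]
Take $G=B_d(0,R\sqrt t)\cap\{z_n\le\kappa\sqrt t\}$. By \eqref{lower}, $|G|\le(C\kappa R^{n-1}+o(1))t^{n/2}$. By \eqref{mom}, the mass of $\mu_t$ outside $B_d(0,R\sqrt t)$ is at most $C/R^2$. As $\varepsilon$ and $R$ are arbitrary,
\[
\lim_{\kappa\downarrow0}\ \limsup_{t\to0}\ \mu_t(z_n\le\kappa\sqrt t)=0 .
\]
In particular $\mu_t(z_n\le0)\to0$. For a small fixed $\kappa>0$, the Schwarz inequality and \eqref{mom} give
\[
Y_n(te_n,y)=\int z_n\,d\mu_t\ge\tfrac12\kappa\sqrt t-C\sqrt{t\,\mu_t(z_n\le0)}\ge\tfrac14\kappa\sqrt t
\]
for small $t$. Since $|Y(te_n,y)-Y(0,y)|\le t$, the claim follows. It contradicts Step 4.
\end{proof}

For a convex domain and $z\in\partial\Omega$, let $\beta(z,r)$ be the diameter of the set of all outer unit normals of supporting hyperplanes at points of $\partial\Omega\cap B(z,r)$.

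\begin{prop}\label{flat}
Let $\Omega$ be convex and let \eqref{L} hold with $s>3+1/p$. There is $C_1$ such that
\[
\beta(z,r/20)\le C_1\beta(z,r)^{3/2}\qquad\text{if } z\in\partial\Omega,\ r\le1,\ \beta(z,r)\le1/20 .
\]
\end{prop}

\begin{proof}
Write $\beta=\beta(z,r)$. Dilate by $20/r$ and move $z$ to $0$, with $-e_n$ an outer normal there. Lemmas \ref{scale} and \ref{boch} hold on the new domain with uniform constants. Inside $B(0,20)$ it is the set $\{x_n>\gamma(x')\}$, where $\gamma\ge0$ is convex on $\R^{n-1}$, $\gamma(0)=0$ and $|\nabla\gamma|\le2\beta$. In particular $\gamma\le1$ for $|x'|\le10$. Put $Z_\rho=\Omega\cap\{|x'|<\rho,\ |x_n|<\rho\}$ and fix $i<n$.

Step 1. {\it A function in $X$ close to $x_i$.}
Let $f=f_0(x')f_1(x_n)$, where $f_0$ and $f_1$ are fixed smooth functions supported in the balls of radius $9$, equal to $x_i$ and $1$ respectively on the balls of radius $8$. For $F=(1-\Delta)^jf$, $j<k$, we have $\partial_nF=0$ on $\partial\Omega$, so $|\partial_\nu F|\le C\beta$. Green's formula and the trace inequality give
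\[
\|F-(1+A)^{-1}(1-\Delta)F\|_{H^1}\le C\beta .
\]
Let $u=(1+A)^{-k}(1-\Delta)^kf$. Since $(1+A)^{-1}$ contracts $H^1$, both $u-f$ and $(1+A)u-(1-\Delta)f$ are $O(\beta)$ in $H^1$. Thus $V=\nabla u-e_i$ satisfies
\begin{equation}\label{V0}
\|V\|_{L^2(Z_8)}+\|\dv V\|_{H^1(Z_8)}\le C\beta .
\end{equation}
Also $\|u\|_X\le C$. So \eqref{B} and \eqref{RP} give
$\|\nabla u\|_\infty+\|\nabla Au\|_\infty+\|\nabla^2u\|_2\le C$.

Step 2. {\it $\|\nabla V\|_{L^m(Z_7)}\le C$ for some $m>2$.}
Choose $0<a<1/q$ with $a\ge4-s$. Let $h=x_n-\gamma(x')$, and let $\zeta\ge0$ be a cutoff equal to $1$ on $Z_7$ and vanishing on $\Omega\setminus Z_8$. For $\rho\le1$ put $\psi=\zeta\min\{1,(2-h/\rho)_+\}$. Lemma \ref{N} gives $N_t(\psi)\le C\min(\rho,t^{1/2})$, and then \eqref{frac} gives $\|\psi\|_{H^a_q(A)}\le C\rho^{1/q-a}$. Pair \eqref{B} with $\psi$ and use Lemma \ref{scale}:
\[
\int_{Z_7\cap\{h<\rho\}}|\nabla^2u|^2\le C\rho+C\big\||\nabla u|^2\big\|_{H^{2-a}_p(A)}\|\psi\|_{H^a_q(A)}\le C\rho^{1/q-a}.
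\]
Since $\nabla u$ and $\Delta\nabla u$ are bounded, interior estimates give $|\nabla^2u|\le C/h$ on $Z_7$. Summing over dyadic $\rho$ proves the claim for $2<m<2+1/q-a$.

Step 3. {\it $\|\nabla V\|_{L^\ell(Z_5)}\le C_\ell\beta$ for $1<\ell<2$.}
For compactly supported vector fields on the closed half space,
\[
\|\nabla W\|_{L^\ell}\le C\big(\|\dv W\|_{L^\ell}+\|\curl W\|_{L^\ell}+\|W_n(\cdot,0)\|_{W^{1-1/\ell,\ell}(\R^{n-1})}\big).
\]
To see this, subtract an extension of $W_n(\cdot,0)$ from $W_n$, reflect, and use the Riesz transforms. We apply it to $W(x)=(\zeta V)(x',x_n+\gamma(x'))$, where now $\zeta$ equals $1$ on $Z_5$ and vanishes on $\Omega\setminus Z_6$.

By the chain rule, \eqref{V0} and $\|\nabla V\|_2\le C$, the first two terms are $O(\beta)$. The Neumann condition gives $W_n(\cdot,0)=\nabla\gamma\cdot\zeta\nabla_{x'}u$. The trace of $\zeta\nabla_{x'}u$ is bounded in the algebra $L^\infty\cap W^{1-1/\ell,\ell}$. By convexity, the total variation of $\nabla\gamma$ on a fixed ball is at most $C\beta$. Hence, locally,
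\[
\|\nabla\gamma(\cdot+\xi)-\nabla\gamma\|_{L^\ell}\le C\beta|\xi|^{1/\ell}.
\]
As $1/\ell>1-1/\ell$, the function $\nabla\gamma$ is locally $O(\beta)$ in the same algebra. This proves the claim.

Choose $\ell$ close to $2$ and interpolate with Step 2 by H\"older's inequality. We obtain
\begin{equation}\label{V1}
\|V\|_{H^1(Z_5)}\le C\beta^{3/4}.
\end{equation}

Step 4. {\it The linear part of Bochner's formula.}
Let $\phi=\phi_0(x')\phi_1(x_n)$, where $\phi_0,\phi_1\ge0$ are smooth, equal $1$ on the balls of radius $3$, and are supported in the balls of radius $4$. Since $|\nabla u|^2\in H^1$, \eqref{B} gives
\[
\tfrac12\int\nabla\phi\cdot\nabla|\nabla u|^2+\int\phi\,\nabla u\cdot\nabla\Delta u+\int\phi|\nabla^2u|^2=0 .
\]
Insert $\nabla u=e_i+V$. By \eqref{V0} and \eqref{V1} the terms quadratic in $V$ are $O(\beta^{3/2})$. Integrating the linear terms by parts in $x_i$, we get
\[
O(\beta^{3/2})=\int\big(\nabla\phi\cdot\partial_iV+\phi\,\partial_i\dv V\big)
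=\int_{\partial\Omega}\nu_i\dv(\phi V)-\int_{\partial\Omega}\partial_i\phi\ V\cdot\nu .
\]
Since $|\nu_i|\le C\beta$, the first boundary integral is $O(\beta^{7/4})$ by the trace inequality, \eqref{V0} and \eqref{V1}. In the second, $V\cdot\nu\,dS=-\nu_i\,dS=-\partial_i\gamma\,dx'$. Thus $\int\partial_i\phi_0\,\partial_i\gamma\,dx'=O(\beta^{3/2})$.

Summing over $i<n$, we find that the positive measure $\Delta\gamma$ has mass $O(\beta^{3/2})$ on $\{|x'|\le3\}$. By convexity $0\le\gamma\le x'\cdot\nabla\gamma$, so
\[
\int_{|x'|<3}\gamma\,dx'\le\frac12\int_{|x'|<3}(9-|x'|^2)\,d(\Delta\gamma)\le C\beta^{3/2}.
\]
For a nonnegative convex function, this integral controls the Lipschitz constant on $\{|x'|<1\}$. The proposition follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
By Lemma \ref{boch} and Proposition \ref{convex} we may assume that $\Omega$ is convex. We use two classical facts about a closed convex set with interior points. Its nonregular boundary points form a set of codimension at least two \cite[\S2.2]{Sch}. It is the intersection of its supporting half spaces at regular points \cite[Theorem 18.8]{Rock}.

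(i) If $z$ is regular, then $\beta(z,r)\to0$ as $r\to0$. So there is $r\le1$ such that $\beta(z',r)\le1/20$ and $C_1\beta(z',r)^{1/2}\le20^{-2}$ for all $z'\in\partial\Omega\cap B(z,r)$. Iteration of Proposition \ref{flat} gives $\beta(z',\rho)\le C\rho^2$ for these $z'$ and all $\rho\le r$. Near $z$ the normal is therefore unique and has zero derivative, so it is constant.

(ii) This is Lemma \ref{wedge} below.

(iii) Let $F$ be a facet. Let $z$ be a relative boundary point of $F$ that is regular for $F$ as a convex subset of its hyperplane. The closed tangent cone of $\Omega$ at $z$ has the tangent half-hyperplane of $F$ in its boundary. It is therefore a wedge of some opening $\omega\le\pi$, with this half-hyperplane as one side. If $\omega=\pi$, then $z$ would be regular for $\Omega$, hence relatively interior to $F$ by (i). So $\omega<\pi$, and (ii) gives
\begin{equation}\label{ang}
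\pi/\omega\ge\min\{2,\ s/2-1/p\}>1 .
\end{equation}
If $n=2$, the exterior angles $\pi-\omega$ are bounded below and their sum is at most $2\pi$. So there are finitely many facets.

If $s\ge4+2/p$, every dihedral angle is at most $\pi/2$, as in \eqref{ang}. The orthogonal projection of $\overline\Omega$ to the hyperplane of $F$ then lies in the tangent half-hyperplane of $F$ at each such $z$, and hence in $F$. Let $x$ be relatively interior to another facet $F'$. Then $x+h\nu_F\in F$ for some $h>0$, so $\nu_F\cdot\nu_{F'}\le0$. At most $2n$ unit vectors in $\R^n$ have pairwise nonpositive inner products, so there are at most $2n$ facets.

In both cases (i) shows that $\Omega$ is the intersection of the finitely many half spaces determined by its facets.\hfill$\Box$

\section{Proof of the bilinear estimates}

In this section $\Omega$ is convex, or bounded and smooth. The volume of the balls $B_d$ is then doubling, and
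\begin{equation}\label{G}
K_t(x,y)\le\frac{Ce^{-cd(x,y)^2/t}}{|B_d(x,\sqrt t)|},\qquad\|\nabla P_tf\|_\infty\le Ct^{-1/2}\|f\|_\infty .
\end{equation}
In the convex case the constants depend only on $n$, and
\begin{equation}\label{BE}
|\nabla P_tf|^2\le P_t|\nabla f|^2 .
\end{equation}
See \cite{AGS,GS,W,WY}. These facts also hold on complete manifolds of nonnegative Ricci curvature, and the proof of Theorem \ref{range}\,(i) uses no other geometry.

We need four standard consequences.
\begin{itemize}
\item The kernels of $(tA)^jP_t$ have Gaussian bounds as in \eqref{G}.
\item $\|\nabla w\|_\infty\le C(t^{-1}\|w\|_\infty+t\|Aw\|_\infty)$ for $t>0$.
\item If $\varphi$ is even and $\widehat\varphi\in C_c^\infty(-1,1)$, the kernel of $\varphi(t\sqrt A)$ vanishes for $d(x,y)\ge t$ and is bounded by $C/|B_d(x,t)|$; see \cite{Si}.
\item If $\varepsilon>0$ and $|\lambda^j\varphi^{(j)}(\lambda)|\le C_j\min(\lambda^\varepsilon,\lambda^{-\varepsilon})$ for all $j$, the square function $(\int_0^\infty|\varphi(t\sqrt A)f|^2dt/t)^{1/2}$ is bounded on $L^\ell$, $1<\ell<\infty$. This follows from the multiplier theorem of \cite{DOS} by randomization.
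\end{itemize}

The next proposition reduces the Leibniz rule to a single scale.

\begin{prop}\label{crit}
Let $p<\ell<\infty$, $0<T\le\infty$ and $N\in\mathbb N$. Suppose that
\begin{equation}\label{S}
\|A^{s/2}(uv)\|_\ell\le Ct^{-s}|B|^{1/\ell}
\end{equation}
whenever $t\le T$ is finite, $B=B_d(z,5t)$, and $u,v\in D(A^N)$ vanish outside $B$ and satisfy $\|(t^2A)^ju\|_\infty,\|(t^2A)^jv\|_\infty\le1$ for $0\le j\le N$. Then \eqref{L} holds. If $T=\infty$, so does its homogeneous version.
\end{prop}

\begin{proof}
It suffices to prove, for finite $T$ and with $C$ independent of $T$, that
\begin{equation}\label{goal}
|\langle fg,A^{s/2}h\rangle|\le C\big(\|F\|_{p_1}\|g\|_{p_2}+\|f\|_{p_3}\|G\|_{p_4}+T^{-s}\|f\|_{p_1}\|g\|_{p_2}\big)\|h\|_q ,
\end{equation}
where $F=A^{s/2}f$, $G=A^{s/2}g$ and $h\in H^s_q(A)$. Let $M$ be the maximal operator for $d$-balls. Put $f^*=M^4f$, and likewise for $g,F,G$. Put $h^\sharp=(M|h|^{\ell'})^{1/\ell'}$, where $\ell'=\ell/(\ell-1)$. Since $\ell'<q$, we have $\|h^\sharp\|_q\le C\|h\|_q$.

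Step 1. {\it Decomposition.}
Choose a real even $\Phi$ with $\widehat\Phi\in C_c^\infty(-1,1)$ and $\Phi(\lambda)=1+O(\lambda^{2k})$. Let $\Psi=-2\lambda\Phi'$ and
\[
S_t=\Phi(t\sqrt A)^2,\qquad g_t=\Psi(t\sqrt A)g,\qquad Q_tg=-t\partial_tS_tg=\Phi(t\sqrt A)g_t .
\]
Then
\begin{equation}\label{dec}
fg=S_Tf\,S_Tg+\int_0^T\big(S_tf\,Q_tg+Q_tf\,S_tg\big)\frac{dt}t
\end{equation}
in $L^p$, the integral being improper at $0$. Let $\kappa_t$ be the kernel of $\Phi(t\sqrt A)$, and put
\[
m_{t,z}=(S_tf-f(z))\,\kappa_t(\cdot,z),\qquad h_t=(t\sqrt A)^s\Phi(t\sqrt A)h .
\]
With this notation,
\begin{equation}\label{split}
\langle S_tf\,Q_tg,A^{s/2}h\rangle=\int f\,t^{-s}g_t\,h_t\,dz+\int g_t(z)\langle A^{s/2}m_{t,z},h\rangle\,dz .
\end{equation}
By the square function estimates for $\lambda^{-s}\Psi$ and $\lambda^s\Phi$, the first term contributes at most $C\|f\|_{p_3}\|G\|_{p_4}\|h\|_q$.

Step 2. {\it The functions $m_{t,z}$.}
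Let $o_t(z)$ be the mean of $|f-f(z)|$ over $B_d(z,3t)$. We have $m_{t,z}=uv$ with $u=S_t[(f-f(z))1_{B_d(z,3t)}]$ and $v=\kappa_t(\cdot,z)$. Hence \eqref{S} gives
\[
\|A^{s/2}m_{t,z}\|_\ell\le Ct^{-s}o_t(z)|B_d(z,t)|^{1/\ell-1}.
\]
Moreover $m_{t,z}$ vanishes outside $B_d(z,t)$, and $\|m_{t,z}\|_1\le Co_t(z)$. The formula $A^{s/2}=c\int_0^\infty\sigma^{-s/2}(\sigma A)^kP_\sigma\,d\sigma/\sigma$ and the Gaussian bounds give
\[
|A^{s/2}m_{t,z}(x)|\le\frac{Co_t(z)}{\rho^s|B_d(z,\rho)|}\qquad\text{for }\rho=d(x,z)\ge2t .
\]
Summing over dyadic annuli, we obtain
\begin{equation}\label{mol}
|\langle A^{s/2}m_{t,z},h\rangle|\le Ct^{-s}o_t(z)h^\sharp(z).
\end{equation}

Step 3. {\it Integration over scales.}
Write
\[
t^{-s}g_t=c\int_0^\infty\sigma^{s/2}P_{\sigma t^2}\Psi(t\sqrt A)G\,\frac{d\sigma}\sigma .
\]
For $\sigma>1$, move the factor $\lambda^{2k}$ of $\Psi$ onto the semigroup. This gives $t^{-s}|g_t|\le CM^2G$. Hence $|g-S_tg|\le Ct^sM^3G$, and the same holds for $f$.

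On $B_d(z,3R)$ we have $|\nabla S_Rf|\le CR^{-1}Mf(z)$. Therefore
\[
o_t\le C(t/R)f^*+CR^sF^*
\]
for $R\ge t$. This is also true for $R<t$, because $o_t\le Cf^*$. Optimizing in $R$ gives $o_t\le Ct^{s\theta}(f^*)^{1-\theta}(F^*)^\theta$ with $\theta=1/(1+s)$. Since also $|g_t|\le Cg^*$,
\begin{align*}
\int_0^\infty t^{-s}o_t|g_t|\frac{dt}t
&\le C\int_0^\infty\min\big\{t^{-s}f^*g^*,\ t^{s\theta}(f^*)^{1-\theta}(F^*)^\theta G^*\big\}\frac{dt}t\\
&\le C(F^*g^*)^{\frac\theta{1+\theta}}(f^*G^*)^{\frac1{1+\theta}}\le C(F^*g^*+f^*G^*).
\end{align*}
Together with \eqref{mol} and H\"older's inequality, this bounds the contribution of the second term in \eqref{split}.

The term $Q_tf\,S_tg$ in \eqref{dec} is symmetric. For $S_Tf\,S_Tg$, repeat Step 2 without subtracting $f(z)$, which gives the bound $CT^{-s}\int f^*g^*h^\sharp$. This proves \eqref{goal}.
\end{proof}

In checking \eqref{S} we dilate so that $t=1$. By the moment inequality we are free to increase $s$. All conditions on $s$ below are strict, so they persist when $p$ is replaced by some $\ell>p$.

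\vskip3mm\noindent
{\bf Proof of the estimate in Theorem \ref{range}\,(i).}
Take $N=2$, $T=\infty$ and $2<s<2+2/\ell$. The gradients of $u,v,Au,Av$ are bounded. By \eqref{prod}, $w=A(uv)$ is bounded, and $A(vAu)$ and $A(uAv)$ have $L^1$ norm at most $C|B|$. Next,
\[
\big\||\nabla u|^2-|\nabla P_\tau u|^2\big\|_1\le2\tau\|\nabla u\|_2\|\nabla Au\|_2\le C\tau|B| .
\]
The function $P_\tau|\nabla u|^2-|\nabla P_\tau u|^2$ is nonnegative by \eqref{BE}, and it has the same integral as $|\nabla u|^2-|\nabla P_\tau u|^2$. So its $L^1$ norm is also at most $C\tau|B|$. Subtracting and polarizing, we get $\|(1-P_\tau)(\nabla u\cdot\nabla v)\|_1\le C\tau|B|$.

Thus $\|w-P_\tau w\|_1\le C\tau|B|$. Since $w$ is bounded, $\|w-P_\tau w\|_\ell\le C(\tau|B|)^{1/\ell}$. Now \eqref{frac} with $a=s-2<2/\ell$ gives \eqref{S}.\hfill$\Box$

\vskip3mm\noindent
{\bf Proof of the estimate in Theorem \ref{range}\,(ii).}
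Take $N=3$, $T=1$ and $2<s<3+1/\ell$. The dilated domains are uniformly smooth, so $w=A(uv)$ is bounded in $C^2(\overline\Omega)$ by elliptic regularity. By Green's formula,
\[
w-P_\tau w=\int_0^\tau\Big(\int_{\partial\Omega}K_\sigma(\cdot,y)\partial_\nu w(y)\,dS_y-P_\sigma\Delta w\Big)d\sigma .
\]
For $\tau\le1$ this is $O(\tau)$ in $L^1$, and by \eqref{G} it is $O(\tau^{1/2})$ in $L^\infty$. So it is $O(\tau^{(1+1/\ell)/2})$ in $L^\ell$, and \eqref{frac} gives \eqref{S}.\hfill$\Box$

\vskip3mm\noindent
{\bf Proof of the estimate in Theorem \ref{range}\,(iii).}
Choose $T$ so small that in each disc of radius $100T$ centered in $\Omega$, the polygon coincides with a plane, a half plane, or one of its corner sectors. Take $N$ large. Membership in $D(A^k)$ and the operator $A^k$ are local. In a plane, a half plane or a sector of opening $\pi/m$, even reflection and interior regularity give $\|A^k(uv)\|_\infty\le C$, and \eqref{S} follows.

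Consider a sector $\{0<\theta<\pi/\lambda\}$ with $\lambda\notin\mathbb N$ and $s<2\lambda+2/\ell$, in polar coordinates $(\rho,\theta)$. Away from the vertex we reflect in one side at a time. At the vertex we use the classical expansion \cite{Ko}: if an $H^1$ solution of the Neumann problem has $\Delta w=O(\rho^{\mu-2})$, with $\mu>1$ and $\mu\notin\lambda\mathbb N$, then
\[
w=\sum_{0\le m\lambda<\mu}c_m\rho^{m\lambda}\cos m\lambda\theta+O(\rho^\mu),
\]
with the corresponding bounds. Apply it successively to $A^{N-1}u,\dots,u$, subtracting explicit solutions for the terms already found. No logarithms occur, since
\[
\Delta(\rho^{m\lambda+2j+2}\cos m\lambda\theta)=4(j+1)(m\lambda+j+1)\rho^{m\lambda+2j}\cos m\lambda\theta .
\]
Using interior estimates after reflection, we obtain for $\rho\le1$
\[
u=a(\rho^2)+b(\rho^2)\rho^\lambda\cos\lambda\theta+R,\qquad|\nabla^jR|\le C\rho^{2\lambda-j}\quad(j\le2k).
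\]
Here $a,b$ are polynomials with bounded degrees and coefficients. Away from the vertex, $R$ stays $C^{2k}$ under even reflection in either side.

The product $uv$ has an expansion of the same form. Its first two terms, multiplied by a radial cutoff, are bounded in $H^{2k}_\ell(A)$. Split the remainder by a radial dyadic partition of unity into pieces $R_j$ supported where $\rho\simeq2^{-j}$. Then $\|A^iR_j\|_\ell\le C2^{j(2i-2\lambda-2/\ell)}$ for $i=0,k$. The moment inequality gives $\|A^{s/2}R_j\|_\ell\le C2^{j(s-2\lambda-2/\ell)}$. This is summable, and \eqref{S} follows.\hfill$\Box$

\vskip3mm\noindent
{\bf Proof of Corollary \ref{cox}.}
Clearly (b) implies (a). Under (a), Theorem \ref{main} shows that $\Omega$ is equivalent to a convex polyhedron, necessarily the interior of $\overline\Omega$. Its dihedral angles are admissible for arbitrarily large $s$, so they have the form $\pi/m$. The reflections in the facets of such a polyhedron generate a discrete group with the polyhedron as a chamber \cite{Cox}, \cite[Chapter 5]{VS}. This is (c).

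On a chamber, repeated even reflection identifies $A$ with $-\Delta$ on invariant functions. Let $u,v$ be as in \eqref{S}, with $t=1$ and $N=k+1$. Their extensions are bounded in $C^{2k}(\R^n)$, and their product is invariant. Hence $\|A^k(uv)\|_\infty\le C$, and \eqref{S} holds with $T=\infty$. So (c) implies (b).\hfill$\Box$

\section{Counterexamples in Theorems \ref{main} and \ref{range}}

\begin{lem}\label{wedge}
If \eqref{L} holds on a convex domain for some $s>0$, then every dihedral angle is admissible.
\end{lem}

\begin{proof}
Suppose that $\Omega_j=j(\Omega-z)$ increases to the wedge $W=\{0<\theta<\pi/\lambda\}\times\R^{n-2}$, with coordinates $(\rho,\theta,x'')$ and $\lambda\notin\mathbb N$. Let $A_j$ and $A_W$ be the Neumann Laplacians. We restrict functions to $\Omega_j$, and extend them by zero, without changing notation.

Let $h\in L^2(W)$, $\kappa>0$ and $v_j=(\kappa+A_j)^{-1}h$. Any weak limit of the zero extensions of $v_j$ and $\nabla v_j$ solves the weak Neumann problem on $W$. The energies $\int hv_j$ converge, so the convergence is strong. By contractivity on $L^1$ and $L^\infty$, the resolvents converge strongly in every $L^\ell$, $1<\ell<\infty$. By the resolvent formula for fractional powers, so do the operators $(1+A_j)^{-\alpha}$, $\alpha>0$.

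Let $u=(1+A_W)^{-k}h$ with $h\in L^1\cap L^\infty$, and put $u_j=(1+A_j)^{-k}h$. Then $u_j^2\to u^2$ in $L^p$. By Lemma \ref{scale}, $u_j^2=(1+A_j)^{-s/2}F_j$ with $F_j$ bounded in $L^p$. Passing to a weak limit of $F_j$, we get $u^2\in H^s_p(A_W)$.

For an integer $m\ge0$, the functions $b(\rho^2,x'')\rho^{m\lambda}\cos m\lambda\theta$ with $b\in C_c^\infty(\R^{n-1})$ lie in $D(A_W)$, and $\Delta$ preserves this class. So they belong to the space $X$ of $W$. Take $u=\chi\rho^\lambda\cos\lambda\theta$, where $\chi=\chi_1(\rho^2)\chi_2(x'')$ is a cutoff equal to $1$ near the origin. Then
\[
\chi^2\rho^{2\lambda}=2u^2-\chi^2\rho^{2\lambda}\cos2\lambda\theta\in H^s_p(A_W).
\]
Averaging in $\theta$ commutes with $A_W$, and on functions independent of $\theta$ the operator $A_W$ acts as $-\Delta$ on $\R^n$. Hence $\chi^2\rho^{2\lambda}\in H^s_p(\R^n)$. Integrating in $x''$ against a test function, we find that $|x|^{2\lambda}$ belongs to $H^s_p(\R^2)$ near the origin. Since $2\lambda$ is not an even integer, this happens only if $s<2\lambda+2/p$ \cite[\S2.3.1]{RS}.
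\end{proof}

\noindent\underline{Polygons and convex domains}.
Lemma \ref{wedge} gives the necessity in Theorem \ref{range}\,(iii). If $s>2+2/p$, choose $N\ge5$ with $2N/(N-2)+2/p\le s$. Then \eqref{L} fails on the product of a regular $N$-gon and $(0,1)^{n-2}$. This completes Theorem \ref{range}\,(i).

\vskip3mm\noindent\underline{Bounded smooth domains}.
Suppose that \eqref{L} holds with $s\ge3+1/p$, and put $a=1/q$. For $u\in X$, the function $w=|\nabla u|^2$ lies in $C^2(\overline\Omega)$, and in $H^{2-a}_p(A)$ by Lemma \ref{scale}. By \cite{Se}, $H^a_q(A)$ is the usual space $H^{1/q}_q(\Omega)$, in which $C_c^\infty(\Omega)$ is dense \cite[\S4.3.2]{Tr}. The identity
\[
\langle A^{1-a/2}w,A^{a/2}\phi\rangle=-\int\phi\,\Delta w
\]
therefore extends from $C_c^\infty(\Omega)$ to all $\phi\in H^a_q(A)$. Thus $w\in H^2_p(A)$, and $\partial_\nu w=0$.

By \eqref{II}, $\mathrm{II}(\nabla u,\nabla u)=0$ on $\partial\Omega$. Since $X$ is dense in $D(A)\subset H^2(\Omega)$, this holds for every smooth $u$ with $\partial_\nu u=0$. Such functions have arbitrary smooth boundary values, so $\mathrm{II}=0$. That is impossible at a boundary point farthest from the origin. This completes Theorem \ref{range}\,(ii).

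\begin{thebibliography}{99}
\bibitem{AG} U. Abresch and D. Gromoll, \emph{On complete manifolds with nonnegative Ricci curvature}, J. Amer. Math. Soc. 3 (1990).
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014).
\bibitem{BL} D. Bakry and M. Ledoux, \emph{A logarithmic Sobolev form of the Li--Yau parabolic inequality}, Rev. Mat. Iberoam. 22 (2006).
\bibitem{BCF} F. Bernicot, T. Coulhon and D. Frey, \emph{Sobolev algebras through heat kernel estimates}, arXiv:1505.01442.
\bibitem{BF} F. Bernicot and D. Frey, \emph{Sobolev algebras through a ``carr\'e du champ'' identity}, arXiv:1612.00280.
\bibitem{CN} T. H. Colding and A. Naber, \emph{Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications}, Ann. of Math. 176 (2012).
\bibitem{CR} T. Coulhon and L. G. Rogers, \emph{Sobolev algebra counterexamples}, J. Fractal Geom. 5 (2018).
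\bibitem{CRT} T. Coulhon, E. Russ and V. Tardivel-Nachef, \emph{Sobolev algebras on Lie groups and Riemannian manifolds}, Amer. J. Math. 123 (2001).
\bibitem{Cox} H. S. M. Coxeter, \emph{Discrete groups generated by reflections}, Ann. of Math. 35 (1934).
\bibitem{DOS} X. T. Duong, E. M. Ouhabaz and A. Sikora, \emph{Plancherel-type estimates and sharp spectral multipliers}, J. Funct. Anal. 196 (2002).
\bibitem{GS} P. Gyrya and L. Saloff-Coste, \emph{Neumann and Dirichlet heat kernels in inner uniform domains}, Ast\'erisque 336 (2011).
\bibitem{Han} B.-X. Han, \emph{Measure rigidity of synthetic lower Ricci curvature bound on Riemannian manifolds}, arXiv:1902.00942.
\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972).
\bibitem{I} T. Iwabuchi, \emph{The Leibniz rule for the Dirichlet and the Neumann Laplacian}, arXiv:1905.02854.
\bibitem{IMT} T. Iwabuchi, T. Matsuyama and K. Taniguchi, \emph{Bilinear estimates in Besov spaces generated by the Dirichlet Laplacian}, arXiv:1705.08595.
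\bibitem{KP} T. Kato and G. Ponce, \emph{Commutator estimates and the Euler and Navier--Stokes equations}, Comm. Pure Appl. Math. 41 (1988).
\bibitem{Ko} V. A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. 16 (1967).
\bibitem{Ku} K. Kuwada, \emph{Space-time Wasserstein controls and Bakry--Ledoux type gradient estimates}, Calc. Var. Partial Differential Equations 54 (2015).
\bibitem{Rock} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.
\bibitem{Ro} J. Rowlett, M. Blom, H. Nordell, O. Thim and J. Vahnberg, \emph{Crystallographic groups, strictly tessellating polytopes, and analytic eigenfunctions}, arXiv:2012.03288.
\bibitem{RS} T. Runst and W. Sickel, \emph{Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations}, de Gruyter, 1996.
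\bibitem{Sa} G. Savar\'e, \emph{Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $RCD(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014).
\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.
\bibitem{Se} R. Seeley, \emph{Interpolation in $L^p$ with boundary conditions}, Studia Math. 44 (1972).
\bibitem{Si} A. Sikora, \emph{Riesz transform, Gaussian bounds and the method of wave equation}, Math. Z. 247 (2004).
\bibitem{Ta} K. Taniguchi, \emph{Besov spaces generated by the Neumann Laplacian}, arXiv:1708.02009.
\bibitem{Tr} H. Triebel, \emph{Interpolation Theory, Function Spaces, Differential Operators}, North-Holland, 1978.
\bibitem{VS} E. B. Vinberg and O. V. Shvartsman, \emph{Discrete groups of motions of spaces of constant curvature}, in Geometry II, Springer, 1993.
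\bibitem{W} F.-Y. Wang, \emph{Analysis for Diffusion Processes on Riemannian Manifolds}, World Scientific, 2014.
\bibitem{WY} F.-Y. Wang and L. Yan, \emph{Gradient estimate on the Neumann semigroup and applications}, arXiv:1009.1965.
\end{thebibliography}

\end{document}
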